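\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[The Width Bound for Mountain Pass Energies]{A Short Proof of the Width Bound for Mountain Pass Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u,v:M\to N$ be smooth maps between closed manifolds that act differently on cohomology in degree $k-1$. Stern proved that the $p$-energy barrier between $u$ and $v$ grows at least like $\frac{1}{k-p}$ as $p\to k$, with a coefficient bounded below by a min-max width of codimension-$k$ cycles in $M$. We give a short proof of this theorem, with the same constant, and with the width taken in integral homology. Each map is mollified at a scale selected by the maximal inequality, and the sweepout is obtained by pulling back a fixed polyhedral cycle that links the target.
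\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M^n$ is a closed, oriented Riemannian manifold, $N\subset\R^L$ is a closed submanifold, and $2\leq k\leq n$. We write $E_p(w)=\int_M|dw|^p$ for the $p$-energy of a map $w\in W^{1,p}(M,N)$.

Suppose that $u,v\in C^\infty(M,N)$ are homotopic on the $(k-2)$-skeleton of $M$, but not on the $(k-1)$-skeleton. By work of White \cite{Wh} and Hang--Lin \cite{HL}, they can be joined by a path in $W^{1,p}(M,N)$ exactly when $p<k$. In \cite{St}, Stern studied the energy that such a path must reach as $p$ increases to $k$. He showed that energy $O(\frac{1}{k-p})$ always suffices, and his main theorem is a matching lower bound when $u$ and $v$ are distinguished by real cohomology. The lower bound holds even if paths are replaced by $L^p$-fine sequences, that is, for the quantity
$$\gamma_p^*(u,v):=\sup_{\eta>0}\ \inf\Big\{\max_iE_p(w_i)\ \Big|\ w_0=u,\ w_J=v,\ \|w_i-w_{i-1}\|_{L^p}<\eta\Big\},$$
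where $w_0,\ldots,w_J$ is a finite sequence of any length in $W^{1,p}(M,N)$. Our purpose is to give a simpler proof of this bound.

We keep the notation of \cite{St}. Let $\mathcal{A}^{k-1}(N)$ be the set of closed $(k-1)$-forms on $N$ with integer periods, and let $\sigma_{k-1}$ be the volume of $S^{k-1}$. For $\alpha\in\mathcal{A}^{k-1}(N)$, set
\begin{equation}\label{lambda}
\lambda(\alpha):=\sigma_{k-1}\sup\Big\{\frac{\int_{S^{k-1}}h^*\alpha}{\int_{S^{k-1}}|dh|^{k-1}}\ \Big|\ h\in C^\infty(S^{k-1},N)\text{ nonconstant}\Big\},
\end{equation}
which is finite because $|h^*\alpha|\leq C|dh|^{k-1}$. Let $S_\alpha(u)$ be the current $\zeta\mapsto\int_Mu^*\alpha\wedge\zeta$. By the universal coefficient theorem, $[\alpha]$ is the image of a class $a\in H^{k-1}(N;\Z)$.

For $\xi\in H_{m+1}(M;\Z)$, the width ${\bf L}_m(\xi)$ is the min-max mass of discrete loops of integral $m$-cycles sweeping out $\xi$; we recall the definition in Section \ref{widths}. The width ${\bf L}_{m,\R}$ of a real class is the minimum of ${\bf L}_m$ over the integral classes that represent it.

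\begin{thm}\label{main}
Let $u,v\in C^\infty(M,N)$, let $\alpha$ and $a$ be as above, and let $\xi\in H_{n+1-k}(M;\Z)$ be Poincar\'e dual to $v^*a-u^*a$. Then
\begin{equation}\label{intbound}
\lambda(\alpha)^{\frac{k}{k-1}}\liminf_{p\uparrow k}(k-p)\gamma_p^*(u,v)\geq\sigma_{k-1}{\bf L}_{n-k}(\xi).
\end{equation}
In particular,
\begin{equation}\label{realbound}
\lambda(\alpha)^{\frac{k}{k-1}}\liminf_{p\uparrow k}(k-p)\gamma_p^*(u,v)\geq\sigma_{k-1}{\bf L}_{n-k,\R}([S_\alpha(v)-S_\alpha(u)]).
\end{equation}
\end{thm}

\begin{remark}
Inequality (\ref{realbound}) is Theorem 1.2 of \cite{St}. We read the left-hand side as $+\infty$ when the lower limit is infinite. This convention only matters if $\lambda(\alpha)=0$, which cannot happen in the setting of \cite{St}, where $u$ and $v$ are $(k-2)$-homotopic and $[u^*\alpha]\neq[v^*\alpha]$. Indeed, after a homotopy $u=v$ on the $(k-2)$-skeleton, and on some $(k-1)$-cell the two maps then form a sphere over which $\alpha$ has nonzero integral.
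\end{remark}

The proof rests on one observation. If $(k-p)E_p(w)$ is bounded, then there is a scale $r$, depending on $w$ and exponentially small in $\frac{1}{k-p}$, at which the mollification $w_r$ stays close to $N$ outside a set of volume $O(r^k)$. Since $|dw_r|=O(1/r)$, the integral of $|dw_r|^k$ over that set is bounded \emph{independently of $p$}. Now take a polyhedral chain $P\subset\R^L$ dual to $a$, with boundary away from $N$. By the coarea formula, the preimage of $\partial P$ under a typical small translate of $w_r$ is an integral cycle of bounded mass. Along a fine sequence from $u$ to $v$ these cycles sweep out $\xi$, because they bound the preimages of $P$. The same volume estimate gives the sharp constant: a typical $k$-dimensional slice contains boundedly many bad balls of radius $r$, and at all but a negligible set of larger scales these form well-separated clusters.

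The argument in \cite{St} works with the distributional derivative of $w^*\alpha$, which may have infinite mass. It obtains cycles of bounded mass by retracting to skeleta of fine cubeulations, using Bethuel's density theorem and the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}. It then finds the constant by a blow-up and a second grid argument, and identifies the homology class through an $N$-valued extension to $M\times[0,1]$. None of these steps is needed here. Compactness theorems and sharp lower bounds as $p\to k$ have since been proved on Euclidean domains by Caselli--Freguglia--Picenni \cite{CFP} for spheres, and by Canevari--Le--Oliver-Bonafoux--Orlandi \cite{CLOO} for $(k-2)$-connected targets. The latter paper uses the ball construction. The former is closer to ours, since it also mollifies at an exponentially small scale and takes preimages. There the scale is prescribed in advance, the resulting mass bound is a negative power of $k-p$, and compactness comes from a further analysis of point singularities and a deformation onto grids.

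Several ingredients are borrowed. Averaging over translations in the target is the device of Hardt--Kinderlehrer--Lin \cite{HKL}, and the estimates of Section \ref{preim} are versions of those of Canevari--Orlandi \cite{CO}, with a cohomology class in place of a retraction onto $N$. Bounding a degree through the set where an averaged map leaves the target goes back to Bourgain, Brezis, Mironescu and Nguyen \cite{BBM,BBN}, and our use of the maximal function follows Nguyen \cite{Ng}. Bad balls come from Bethuel--Brezis--H\'elein \cite{BBH}, and the reduction of a sharp mass bound to dimension $k$ is as in \cite{JS,ABO}. From \cite{St} we retain the plan of turning a sequence of maps into a sequence of cycles, the H\"older estimate (\ref{sphere}), and the replacement of each cycle by a nearby limit cycle. No result of these papers is used without proof.

\section{Preliminaries}

We may assume $L>k$. Fix $\Lambda\in(0,\infty)$, and fix $\delta\in(0,\frac12)$ so small that $\{\dist(\cdot,N)<4\delta\}$ is a tubular neighborhood of $N$, with nearest point projection $\Pi$. Set
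$$U:=\{y\in\R^L\mid\dist(y,N)<3\delta\},\qquad \ell:=\sup_U\|d\Pi\|_{\mathrm{op}},$$
so that $\ell\leq1+o(1)$ as $\delta\to0$. We always write
$$\epsilon:=k-p\in(0,\tfrac12).$$
Constants $C$ may depend on $M,N,k,a,\delta$ and $\Lambda$, but never on $p$. The symbol $\E_y$ denotes the average over $\{y\in\R^L\mid|y|<\delta\}$, and $\E_{y,y'}$ the average over pairs of such points.

\subsection{Integral Currents}\label{currents}

We write $\M(T)$, $\|T\|$ and $\vec T$ for the mass, weight measure and orientation of an integral current $T$. We need two standard facts.

\emph{Compactness} (\cite{Fe}, 4.2.17 and 4.4.2). A sequence of integral cycles in $M$ with bounded mass has a subsequence of the form $T+\partial\Gamma_j$, where $T$ is an integral cycle and the $\Gamma_j$ are integral currents with $\M(\Gamma_j)\to0$.

\emph{Slicing} (\cite{Fe}, 4.3). Let $T$ be an integral current of dimension at least $n-k$ in an open subset of $\R^{n-k}\times\R^k$, with coordinates $(z,x)$. Its slices $T_z$ by the planes $\{z\}\times\R^k$ exist for almost every $z$, commute with $\partial$ up to sign, and satisfy $\int\M(T_z)\,dz\leq\M(T)$. If $T$ has dimension $n-k$, then $T(\varphi\,dz)=\int T_z(\varphi)\,dz$ for every test function $\varphi$, where on the left $dz=dz^1\wedge\cdots\wedge dz^{n-k}$. When $n=k$ there is just one slice, $T$ itself.

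\subsection{Preimages of a Dual Chain}\label{preim}

Triangulate the open set $\{\dist(\cdot,N)<4\delta\}$ by a locally finite family of affine simplices. By Poincar\'e duality, $\Pi^*a$ is dual to a locally finite simplicial cycle of codimension $k-1$ with integer coefficients. Keeping only those simplices of this cycle that meet $\overline U$, we obtain a finite chain $P$ with
$$\spt(\partial P)\cap U=\varnothing.$$

Let $X$ be an oriented manifold. We call a smooth map $g:X\to\R^L$ \emph{transverse} if $g$ and $g|_{\partial X}$ are transverse to every open face of every simplex of $P$. By Sard's theorem, if $g$ is any smooth map, then $g-y$ is transverse for almost every $y$. Under a transverse map, the preimage of a simplex is an oriented manifold with corners. Summing with multiplicities gives currents $g^{-1}(P)$ and $g^{-1}(\partial P)$, of codimensions $k-1$ and $k$. For compact $X$ they are integral, and Stokes's theorem gives
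\begin{equation}\label{stokes}
\partial\big(g^{-1}(P)\big)=\pm g^{-1}(\partial P)\pm(g|_{\partial X})^{-1}(P).
\end{equation}
Here and below, the signs depend only on dimensions. We also use the standard fact that transverse preimage is dual to pullback (see, e.g., \cite{Go}): if $X$ is closed and $g(X)\subset U$, then
\begin{equation}\label{dual}
g^{-1}(P)\text{ is a cycle Poincar\'e dual to }\pm(\Pi\circ g)^*a.
\end{equation}

In particular, let $g$ be transverse on a neighborhood of a closed ball $B\subset\R^k$, with $g(\partial B)\subset U$. Then $g^{-1}(\partial P)$ is a sum of points with integer multiplicities, and its total multiplicity in $B$ is
\begin{equation}\label{degree}
g^{-1}(\partial P)(B)=\pm\int_{\partial B}(\Pi\circ g)^*\alpha.
\end{equation}
Indeed, a small translation of $g$ changes neither side and makes $g|_{\partial B}$ transverse, and then (\ref{stokes}) and (\ref{dual}) apply.

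\begin{lem}\label{coarea}
If $X$ is a compact, oriented Riemannian manifold, $g:X\to\R^L$ is smooth and $G\subset X$ is a Borel set, then
$$\int_{\R^L}\|(g-y)^{-1}(\partial P)\|(G)\,dy\leq C\int_G|{\wedge^k}dg|,$$
where $C$ depends only on $P$.
\end{lem}

\begin{proof}
It suffices to treat one simplex of $\partial P$. After a rigid motion, it has the form $\{0\}\times\Delta\subset\R^k\times\R^{L-k}$. Write $g=(g_1,g_2)$ and $y=(y_1,y_2)$ accordingly. The preimage is $\{g_1=y_1\}\cap\{g_2-y_2\in\Delta\}$. Integrating its measure in $G$ over $y_2$ gives
$$|\Delta|\,\mathcal{H}^{\dim X-k}(G\cap\{g_1=y_1\}).$$
By the coarea formula, the integral of this over $y_1$ is $|\Delta|\int_G|{\wedge^k}dg_1|$.
\end{proof}

For a transverse map $g:M\to\R^L$, define
$$I(g):=g^{-1}(P),\qquad T(g):=\partial I(g)=\pm g^{-1}(\partial P).$$
Thus $T(g)$ is an integral $(n-k)$-cycle supported in $\{g\notin U\}$. Suppose that the linear homotopy $H=(1-t)g+tg'$ between two maps is transverse on $M\times[0,1]$, and let $\pi$ be the projection to $M$. Applying $\pi_\#$ to (\ref{stokes}) gives
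\begin{equation}\label{homotopy}
I(g')-I(g)=S(g,g')+\partial R,
\end{equation}
where $S(g,g'):=\pm\pi_\#H^{-1}(\partial P)$ and $R:=\pm\pi_\#H^{-1}(P)$ are integral currents. In particular, $\partial S(g,g')=T(g')-T(g)$. When transversality fails, we assign the value $+\infty$ to $\M(T(g))$ or $\M(S(g,g'))$.

\begin{lem}\label{filling}
Let $f,f':M\to\R^L$ be smooth, and let $G\subset M$ be a Borel set. Suppose that for each $x\notin G$, both $f(x)$ and $f'(x)$ lie within $2\delta$ of a common point of $N$. Then
$$\E_{y,y'}\M\big(S(f-y,f'-y')\big)\leq C(1+\|f-f'\|_{L^\infty})\int_G(|df|+|df'|)^{k-1}.$$
\end{lem}

\begin{proof}
Fix $h=y'-y$ and set $H:=(1-t)f+t(f'-h)$, so that the homotopy in question is $H-y$. If $|y|,|y'|<\delta$, then $H-y$ maps $(M\setminus G)\times[0,1]$ into $U$, since balls are convex. Give $M\times[0,1]$ the product metric in which the interval has length $\theta$. Then $\pi_\#$ does not increase mass, so by Lemma \ref{coarea} the integral of $\M(S(f-y,f'-y-h))$ over these $y$ is at most
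$$C\int_G\int_0^1\big(|d_xH|^k+\theta^{-1}|\partial_tH||d_xH|^{k-1}\big)\,\theta\,dt.$$
Let $\theta\to0$, note that $|\partial_tH|\leq|f-f'|+2\delta$, and integrate over $|h|<2\delta$.
\end{proof}

\subsection{Mollification at a Good Scale}

Embed $M$ isometrically in some $\R^D$, with nearest point projection $\Pi_M$. Let $\chi\geq0$ be a smooth function of integral one supported in the unit ball of $\R^D$. For $w\in W^{1,p}(M,N)$ and small $r>0$, set
$$w_r(x):=\int_{\R^D}w(\Pi_M(x+r\zeta))\chi(\zeta)\,d\zeta.$$
This is the restriction to $M$ of a Euclidean mollification of the bounded map $w\circ\Pi_M$. Hence $w_r$ is smooth, and
\begin{equation}\label{lip}
|w_r|\leq C,\qquad|dw_r|\leq C/r.
\end{equation}

\begin{lem}\label{scale}
For all $p$ sufficiently close to $k$, and every $w\in W^{1,p}(M,N)$ with $\epsilon E_p(w)\leq\Lambda$, there exists $r\in(0,\delta^{1/\epsilon})$ such that
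$$\Vol\{|w_r-w|\geq\delta\}\leq Cr^k\qquad\text{and}\qquad\epsilon E_p(w_r)\leq(1+\delta)\Lambda.$$
\end{lem}

\begin{proof}
The maps $x\mapsto\Pi_M(x+r\zeta)$ are diffeomorphisms of $M$ within $Cr$ of the identity in $C^1$. Jensen's inequality therefore gives $E_p(w_r)\leq(1+Cr)E_p(w)$. So the second estimate holds for every $r<\delta^{1/\epsilon}$ once $\epsilon$ is small.

Let $F$ be the Hardy--Littlewood maximal function of $|dw|$ on $M$. The maximal inequality gives $\int_MF^p\leq CE_p(w)$, uniformly for $p\in[\frac32,k]$. The value $w_r(x)$ is an average of $w$ over $B_{Cr}(x)$ against a density bounded by $Cr^{-n}$. Hence, at every Lebesgue point $x$ of $w$,
$$|w_r(x)-w(x)|\leq Cr^{-n}\int_{B_{Cr}(x)}|w-w(x)|\leq CrF(x),$$
where the last step is the Poincar\'e inequality summed over dyadic radii. Writing $V(r):=\Vol\{|w_r-w|\geq\delta\}$, we deduce from Fubini's theorem that
$$\int_0^{\delta^{1/\epsilon}}\frac{V(r)}{r^k}\,r^{\epsilon-1}dr\leq\int_M\int_{\delta/(CF)}^\infty r^{-p-1}dr\leq C\int_MF^p\leq\frac{C}{\epsilon}.$$
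Since $\int_0^{\delta^{1/\epsilon}}r^{\epsilon-1}dr=\delta/\epsilon$, some $r$ in this range has $V(r)\leq(C/\delta)r^k$.
\end{proof}

\section{Limits of the Cycles $T(g)$ as $p\to k$}

\subsection{An Estimate in Dimension $k$}

Let $B\subset\R^k$ be a closed ball of radius $t$, and let $g$ be transverse near $B$ with $g(\partial B)\subset U$. Put $d:=|g^{-1}(\partial P)(B)|$. By (\ref{degree}) and the definition (\ref{lambda}), which is invariant under scaling and reflection,
$$d\leq\frac{\lambda(\alpha)}{|\partial B|}\int_{\partial B}(\ell t|dg|)^{k-1}.$$
Since $d$ is an integer, $d\leq d^{\frac{p}{k-1}}$, and H\"older's inequality gives
\begin{equation}\label{sphere}
t^{\epsilon-1}|g^{-1}(\partial P)(B)|\leq\kappa_p\int_{\partial B}|dg|^p,\qquad\kappa_p:=\frac{\lambda(\alpha)^{\frac{p}{k-1}}\ell^p}{\sigma_{k-1}}.
\end{equation}
We integrate this over an explicit family of disjoint spheres.

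\begin{lem}\label{kdim}
Let $W\subset\R^k$ be open, let $g:W\to\R^L$ be transverse, and put $T:=g^{-1}(\partial P)$. Let $0<2r<s\leq1$ and $\varphi\in C_c^\infty(W)$ with $|\varphi|\leq1$. Let $K\subset W$ be a compact set containing the closed $2s$-neighborhood of $\spt\varphi$. If $K\cap\{g\notin U\}$ is covered by $\nu$ balls $B_r(x_1),\ldots,B_r(x_\nu)$, then
$$\big(s^\epsilon-(2r)^\epsilon-\epsilon\nu^2\big)|T(\varphi)|\leq\kappa_p\,\epsilon\int_K|dg|^p+\epsilon\|d\varphi\|_{L^\infty}\|T\|(K).$$
\end{lem}

\begin{proof}
Call $t\in(2r,s)$ \emph{good} if none of the distances $|x_i-x_j|$ lies in $[t/2,2t]$. Each pair of centers excludes a set of $dt/t$-measure at most $\log4$. As $t^\epsilon\leq1$, it follows that
\begin{equation}\label{good}
\int_{\{t\text{ good}\}}\epsilon t^{\epsilon-1}dt\geq s^\epsilon-(2r)^\epsilon-\epsilon\nu^2.
\end{equation}

For good $t$, the relation $|x_i-x_j|<t/2$ is an equivalence relation, and inequivalent centers are more than $2t$ apart. Call the center of least index in each class a \emph{$t$-leader}. The closed balls of radius $t$ about the $t$-leaders are disjoint, and their interiors cover all the $B_r(x_j)$. Let $\mathcal{B}_t$ consist of those closed balls that meet $\spt\varphi$. These lie in $K$, they cover $\spt T\cap\spt\varphi$, and $g$ maps their boundaries into $U$. Replacing $\varphi$ on each of them by its value at the center, we find
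$$|T(\varphi)|\leq\sum_{B\in\mathcal{B}_t}|T(B)|+t\|d\varphi\|_{L^\infty}\|T\|(K).$$
By (\ref{sphere}), therefore,
\begin{equation}\label{onescale}
t^{\epsilon-1}|T(\varphi)|\leq\kappa_p\sum_{B\in\mathcal{B}_t}\int_{\partial B}|dg|^p+\|d\varphi\|_{L^\infty}\|T\|(K).
\end{equation}

The spheres occurring here remain disjoint as $t$ varies. To see this, let $t'\leq t$ be good, and suppose that $\partial B_t(x_i)$ meets $\partial B_{t'}(x_j)$, where $x_i$ is a $t$-leader, $x_j$ is a $t'$-leader and $i\neq j$. Then $|x_i-x_j|\leq2t$, and so $|x_i-x_j|<t/2$. The center with the larger index is a leader at one of the two scales, so also $|x_i-x_j|>2t'$. But then
$$t\leq t'+|x_i-x_j|<t/4+t/2,$$
which is absurd.

Consequently, by polar coordinates about each $x_i$, the integral over good $t$ of the sum in (\ref{onescale}) is at most $\int_K|dg|^p$. Multiply (\ref{onescale}) by $\epsilon$, integrate, and use (\ref{good}).
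\end{proof}

\subsection{The Sharp Mass Bound}

Given $A\in(0,\infty)$, we say that a transverse map $g:M\to\R^L$ is \emph{$(p,A)$-admissible} if
$$\epsilon E_p(g)\leq(1+\delta)\Lambda,\qquad\M(T(g))\leq A,$$
and there is some $r\in(0,\delta^{1/\epsilon})$ for which
$$|dg|\leq A/r,\qquad\Vol\{\dist(g,N)\geq2\delta\}\leq Ar^k.$$

\begin{prop}\label{sharp}
For all $A,\eta>0$, there exists $q<k$ with the following property. If $p\in(q,k)$ and $g$ is $(p,A)$-admissible, then there is an integral $(n+1-k)$-current $\Gamma$ such that
$$\M(\Gamma)<\eta\qquad\text{and}\qquad\M(T(g)-\partial\Gamma)\leq\frac{1+\delta}{1-\delta}\,\kappa_k\Lambda.$$
\end{prop}

\begin{proof}
Otherwise there are counterexamples $g_j$, with scales $r_j$ and exponents $p_j=k-\epsilon_j\to k$. By compactness, we may pass to a subsequence for which
$$T_j:=T(g_j)=T+\partial\Gamma_j,\qquad\sum_j\big(\sqrt{\epsilon_j}+\M(\Gamma_j)\big)<\infty,$$
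with $T$ and $\Gamma_j$ integral. We may also assume that the measures $\epsilon_j|dg_j|^{p_j}d\mathrm{vol}$ converge weakly to a measure $\mu$, so that $\mu(M)\leq(1+\delta)\Lambda$. We reach a contradiction once we show that
\begin{equation}\label{goal}
(1-\delta)\M(T)\leq\kappa_k\mu(M).
\end{equation}

Fix $\beta\in(1,2)$, and consider a chart $(z,x):V\to\R^{n-k}\times\R^k$ that distorts the lengths of tangent vectors by a factor of at most $\beta$. In the chart we use the Euclidean metric. Let $W\subset V$ be open, and let $\varphi\in C_c^\infty(W)$ with $|\varphi|\leq1$. Choose $s\in(0,1]$ so that the closed $2s$-neighborhood $K$ of $\spt\varphi$ lies in $W$. We denote slices of sets, as well as of currents, by a subscript $z$. Apply Sard's theorem to the projection $z$ on the preimage under $g_j$ of each open face of $P$. This shows that for almost every $z$, the map $g_j|_{W_z}$ is transverse and
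$$T_{j,z}=\pm(g_j|_{W_z})^{-1}(\partial P)\quad\text{in }W_z.$$

We next count bad balls. Put $c:=\min\{\frac12,\frac{\delta}{2A}\}$, and take a maximal $r_j$-separated subset of $K_z\cap\{g_j\notin U\}$. The $k$-dimensional balls of radius $cr_j$ about its points are disjoint. For large $j$ they lie in $W_z$, and the gradient bound gives $\dist(g_j,N)\geq2\delta$ on them. Hence $K_z\cap\{g_j\notin U\}$ is covered by at most
$$\nu_j(z):=\frac{\mathcal{H}^k\big(W_z\cap\{\dist(g_j,N)\geq2\delta\}\big)}{|B^k_{cr_j}|}$$
balls of radius $r_j$. By admissibility, $\int\nu_j\,dz$ is bounded independently of $j$. Together with the slicing inequality, this gives
$$\int\sum_j\Big(\sqrt{\epsilon_j}\,\nu_j(z)+\epsilon_j\M(T_{j,z})+\M(\Gamma_{j,z})\Big)dz<\infty.$$
Since $T_{j,z}-T_z=\pm\partial\Gamma_{j,z}$, it follows that for almost every $z$,
$$\epsilon_j\nu_j(z)^2\to0,\qquad\epsilon_j\M(T_{j,z})\to0,\qquad T_{j,z}(\varphi)\to T_z(\varphi).$$
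Moreover, $r_j\to0$ and $s^{\epsilon_j}-(2r_j)^{\epsilon_j}\geq s^{\epsilon_j}-2^{\epsilon_j}\delta\to1-\delta$. Lemma \ref{kdim} now yields
$$(1-\delta)|T_z(\varphi)|\leq\liminf_{j\to\infty}\kappa_{p_j}\epsilon_j\int_{K_z}|dg_j|^{p_j}.$$

Integrate in $z$, apply Fatou's lemma, and return to the metric of $M$. As $K$ is compact, we obtain
$$(1-\delta)|T(\varphi\,dz)|\leq\beta^{n+k}\kappa_k\mu(K)\leq\beta^{n+k}\kappa_k\mu(W).$$
Taking the supremum over $\varphi$ gives
\begin{equation}\label{direction}
(1-\delta)\int_W|\langle\vec T,dz\rangle|\,d\|T\|\leq\beta^{n+k}\kappa_k\mu(W)
\end{equation}
for all open $W\subset V$. By outer regularity of $\mu$, the same holds for all Borel sets $W\subset V$.

Finally, every unit simple $(n-k)$-vector $e$ tangent to $M$ satisfies $|\langle e,dz\rangle|=1$ in suitably rotated normal coordinates at its base point. The set of all such $e$ is compact. So there are finitely many charts as above such that each $e$ satisfies $|\langle e,dz\rangle|>1/\beta$ in one of them. Since $T$ is integral, $\vec T$ is a unit simple vector $\|T\|$-almost everywhere. We can therefore partition $\|T\|$-almost all of $M$ into Borel sets, one in each chart, on which $|\langle\vec T,dz\rangle|>1/\beta$. Summing (\ref{direction}) over these sets gives
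$$(1-\delta)\M(T)\leq\beta^{n+k+1}\kappa_k\mu(M),$$
and (\ref{goal}) follows as $\beta\to1$.
\end{proof}

\section{From Sequences of Maps to Sweepouts}

\subsection{The Widths}\label{widths}

We recall the definition from (\cite{St}, Section 4.1), which is based on Almgren's work \cite{Al}. Consider finite sequences $0=T_0,T_1,\ldots,T_J=0$ of integral $m$-cycles in $M$, with consecutive terms at flat distance less than $\eta$. For small $\eta$, the isoperimetric inequality provides integral currents $S_i$ with $\partial S_i=T_i-T_{i-1}$ and mass below a small threshold depending only on $M$. The class $[\sum_iS_i]\in H_{m+1}(M;\Z)$ is the same for all such choices. Let ${\bf L}_{m,\eta}(\xi)$ be the infimum of $\max_i\M(T_i)$ over the sequences whose class is $\xi$, and set
$${\bf L}_m(\xi):=\lim_{\eta\to0}{\bf L}_{m,\eta}(\xi).$$
Reversing orientations shows that ${\bf L}_m(-\xi)={\bf L}_m(\xi)$.

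Thus, to prove that ${\bf L}_m(\xi)\leq b$, it suffices to find for every $\eta>0$ integral cycles $0=T_0,\ldots,T_J=0$ of mass at most $b$, and integral currents $S_i$, with
\begin{equation}\label{sweep}
\partial S_i=T_i-T_{i-1},\qquad\M(S_i)<3\eta,\qquad\Big[\sum_iS_i\Big]=\pm\xi.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

The image of $\xi$ in real homology is $\pm[S_\alpha(v)-S_\alpha(u)]$, so (\ref{realbound}) follows from (\ref{intbound}). To prove (\ref{intbound}), we may assume that the lower limit is finite, and we take $\Lambda$ to be any larger number. The next lemma produces a sweepout of bounded mass, which Proposition \ref{sharp} will then improve.

\begin{lem}\label{chain}
There exists $A<\infty$ with the following property. Given $\eta>0$, if $p$ is sufficiently close to $k$ and $\epsilon\gamma_p^*(u,v)<\Lambda$, then there are $(p,A)$-admissible maps $g_0,\ldots,g_J$ such that
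$$|g_0-u|<2\delta,\qquad|g_J-v|<2\delta,\qquad\M(S(g_{i-1},g_i))<\eta\quad(1\leq i\leq J).$$
\end{lem}

\begin{proof}
Put $\rho:=\delta^{1/\epsilon}$. By the definition of $\gamma_p^*$ and Chebyshev's inequality, there are maps $u=w_0,w_1,\ldots,w_J=v$ in $W^{1,p}(M,N)$ with
$$\epsilon E_p(w_i)\leq\Lambda,\qquad\Vol\{|w_i-w_{i-1}|\geq\delta\}\leq\rho^k.$$
We take Borel representatives with values in $N$ everywhere. Let $f_i$ be the mollification of $w_i$ at the scale $r_i<\rho$ given by Lemma \ref{scale}, and let $Z_i:=\{|f_i-w_i|\geq\delta\}$. Since $u$ and $v$ are smooth, $Z_0=Z_J=\varnothing$ for $p$ close to $k$.

If $|y|<\delta$, then $|f_i-y-w_i|<2\delta$ outside $Z_i$, so $T(f_i-y)$ is carried by $Z_i$. By Lemma \ref{coarea}, (\ref{lip}) and the bound $\Vol(Z_i)\leq Cr_i^k$,
\begin{equation}\label{avT}
\E_y\M(T(f_i-y))\leq C\int_{Z_i}|df_i|^k\leq C_1,
\end{equation}
with $C_1$ independent of $p$ and $i$.

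Next, the set
$$G_i:=Z_{i-1}\cup Z_i\cup\{|w_i-w_{i-1}|\geq\delta\}$$
has volume at most $C\rho^k$. Outside it, both $f_{i-1}$ and $f_i$ lie within $2\delta$ of $w_i$. Lemma \ref{filling} and H\"older's inequality give
\begin{equation}\label{avS}
\begin{split}
\E_{y,y'}\M\big(S(f_{i-1}-y,f_i-y')\big)&\leq C\epsilon^{-\frac{k-1}{p}}\rho^{k(1-\frac{k-1}{p})}\\
&\leq C\epsilon^{-1}\rho^{1/2}=:\tau.
\end{split}
\end{equation}
Since $\rho=\delta^{1/\epsilon}$, we have $16\tau<\eta$ for $p$ close to $k$.

Now choose $y_0,y_1,\ldots,y_J$ in the ball $\{|y|<\delta\}$, one after another, so that
\begin{enumerate}
\item[(i)] $\M(T(f_i-y_i))\leq4C_1$;
\item[(ii)] $\E_y\M\big(S(f_i-y_i,f_{i+1}-y)\big)\leq4\tau$, if $i<J$;
\item[(iii)] $\M\big(S(f_{i-1}-y_{i-1},f_i-y_i)\big)\leq16\tau$, if $i>0$.
\end{enumerate}
This is possible because, by Markov's inequality, each condition excludes at most a quarter of the ball. For (i) we use (\ref{avT}), for (ii) we use (\ref{avS}), and for (iii) we use condition (ii) from the previous step.

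Set $g_i:=f_i-y_i$. These maps and the linear homotopies between consecutive ones are transverse, since the masses in (i) and (iii) are finite. Also $\{\dist(g_i,N)\geq2\delta\}\subset Z_i$. By (i), (\ref{lip}) and Lemma \ref{scale}, the $g_i$ are therefore $(p,A)$-admissible for some $A$ independent of $p$ and $\eta$. The remaining assertions follow from (iii) and from $Z_0=Z_J=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be as in Lemma \ref{chain}, and fix $\eta>0$. By the choice of $\Lambda$, there are exponents $p$ arbitrarily close to $k$ with $\epsilon\gamma_p^*(u,v)<\Lambda$. Pick one to which both Lemma \ref{chain} and Proposition \ref{sharp} apply, and let $g_0,\ldots,g_J$ be the maps given by the lemma.

The maps $g_0$ and $g_J$ take values in $U$, so $T(g_0)=T(g_J)=0$. Projecting linear homotopies shows that $\Pi\circ g_0$ is homotopic to $u$ and $\Pi\circ g_J$ to $v$. By (\ref{dual}),
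$$[I(g_J)-I(g_0)]=\pm\xi.$$
For $0<i<J$, let $\Gamma_i$ be the current that Proposition \ref{sharp} assigns to $g_i$, and put $\Gamma_0=\Gamma_J=0$. Define
$$T_i:=T(g_i)-\partial\Gamma_i,\qquad S_i:=S(g_{i-1},g_i)-\Gamma_i+\Gamma_{i-1}.$$
Then $T_0=T_J=0$, $\partial S_i=T_i-T_{i-1}$ and $\M(S_i)<3\eta$. Summing (\ref{homotopy}) shows that $\sum_iS_i$ differs from $I(g_J)-I(g_0)$ by the boundary of an integral current. Hence (\ref{sweep}) holds, and each $T_i$ satisfies the mass bound of Proposition \ref{sharp}. As $\eta$ was arbitrary,
$$\sigma_{k-1}{\bf L}_{n-k}(\xi)\leq\frac{1+\delta}{1-\delta}\,\ell^k\lambda(\alpha)^{\frac{k}{k-1}}\Lambda.$$
The left-hand side depends on neither $\delta$ nor $\Lambda$. Letting $\delta\to0$, and then letting $\Lambda$ decrease to $\liminf_{p\uparrow k}(k-p)\gamma_p^*(u,v)$, we obtain (\ref{intbound}).
\end{proof}

\end{document}
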